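\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\PROOF}{\noindent PROOF: }
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}

\title{The possible cardinalities of topologies\\ with small base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a topology, with no separation axiom assumed, which has a base of
cardinality less than $|T|$. We determine in ZFC which infinite cardinals
$\nu$ occur as $|T|$ (Theorem~\ref{main}). They are the $\nu$ which are not
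strong limit and satisfy $\chi^{\aleph_0}\le\nu$ for all $\chi<\nu$, together
with the $\nu$ which count the Dedekind cuts of a smaller linear order. If
$0^\#$ does not exist we can also prescribe the base: for a base of infinite
cardinality $\mu$, the possible values above $\mu$ are exactly those in
$[2^{\aleph_0},2^\mu]$ (Theorem~\ref{fixed}). The same answers hold for modular
meet-continuous lattices. On the way, Shelah's gap theorem for strong limit
cardinals of cofinality $\aleph_0$ is extended from topologies to all
meet-continuous complete lattices, by a proof which uses no pcf theory.
\end{abstract}
\bigskip
\centerline{*\qquad *\qquad *}
\bigskip

How many open sets can a space with a small base have? Linear orders supply the
first examples. By a \emph{cut} of a linear order we mean any initial segment,
including the empty one and the whole order.

\begin{example}\label{cuts}
The cuts of a linear order $I$ form a topology on $I$ with a base of
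cardinality $|I|$.
\end{example}

\noindent CONSTRUCTION: Take the sets $\{y:y\le x\}$, for $x\in I$, as the
base.\done{cuts}

\noindent Remarks: For Hausdorff spaces the number of open sets was studied in
[HJ], [JuSh 231] and [Sh 233]. For arbitrary spaces Shelah found two
restrictions. An uncountable topology with a countable base has cardinality
$2^{\aleph_0}$ [Sh 454]. If $\lambda$ is strong limit of cofinality $\aleph_0$
and $T$ has a base of cardinality $\mu$, where $\lambda\le\mu<|T|$, then
$|T|\ge2^\lambda$ [Sh 454a]; for general $\mu$ his proof rests on the revised
GCH of [Sh 460]. In the other direction, [Sh 454a] applies Example~\ref{cuts}
to linear orders obtained by forcing or by pcf theory. Here we strengthen both
the restrictions and the examples until they meet.

\begin{theorem}\label{main} {\rm ({\bf Main})}
For an infinite cardinal $\nu$ the following are equivalent.
\begin{enumerate}
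\item[(a)] Some topology of cardinality $\nu$ has a base of cardinality
$<\nu$.
\item[(b)] Some modular meet-continuous lattice of cardinality $\nu$ has a
base of cardinality $<\nu$.
\item[(c)] At least one of the following holds:
\begin{enumerate}
\item[$(\alpha)$] $\nu$ is not strong limit, and $\chi^{\aleph_0}\le\nu$ for
every $\chi<\nu$;
\item[$(\beta)$] some linear order of cardinality $<\nu$ has exactly $\nu$
cuts.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{definition}\rm
\begin{enumerate}
\item A \emph{base} of a complete lattice $L$ is a set $B\subseteq L$ such that
each member of $L$ is the join of a subset of $B$.
\item A lattice $L$ is \emph{meet-continuous} if it is complete and
$x\wedge\bigvee D=\bigvee_{d\in D}(x\wedge d)$ whenever $x\in L$ and
$D\subseteq L$ is directed. (Directed sets are nonempty.)
\item $L$ is \emph{modular} if $t\le u$ implies
$(t\vee v)\wedge u=t\vee(v\wedge u)$. In that case $x\mapsto x\vee v$ is an
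isomorphism from $[u\wedge v,u]$ onto $[v,u\vee v]$.
\item A \emph{tree} is a partial order in which the predecessors of each node
are well ordered. A \emph{branch} is a maximal chain.
\end{enumerate}
\end{definition}

Topologies, complete Heyting algebras, and subobject lattices in Grothendieck
categories are modular and meet-continuous. Subalgebra lattices and congruence
lattices are meet-continuous. The restrictions in Theorem~\ref{main} come from
the next theorem, whose first two parts contain the two results of Shelah quoted
above.

\begin{theorem}\label{lattice}
Assume that $\mu$ is infinite, $L$ is a meet-continuous lattice with a base of
cardinality $\le\mu$, and $|L|>\mu$. Then:
\begin{enumerate}
\item $|L|\ge2^{\aleph_0}$.
\item If $\lambda\le\mu$, $\cf\lambda=\aleph_0$, and every tree with $<\lambda$
nodes has $\le\mu$ branches, then $|L|\ge\lambda^{\aleph_0}$. In particular
$|L|\ge2^\lambda$ for every strong limit $\lambda\le\mu$ of cofinality
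$\aleph_0$.
\item If $L$ is modular and $|L|<\mu^{\aleph_0}$, then for every regular
$\theta$ with $\mu<\theta\le|L|$ there is a linear order of cardinality
$\le\mu$ with at least $\theta$ and at most $|L|$ cuts.
\end{enumerate}
\end{theorem}

\PROOF Fix a base $B$ of cardinality $\le\mu$ which contains $0$ and is closed
under finite joins. Fix also a regular $\theta$ with $\mu<\theta\le|L|$. A set
is \emph{small} if its cardinality is $<\theta$, and \emph{big} otherwise. The
letter $\kappa$ stands for an infinite cardinal $\le\mu$.

A lattice need not have points by which to tell its members apart. We tell them
apart by placing them in disjoint sets of the following kind.

\begin{definition}\rm
A set $Q\subseteq L$ is a \emph{box} if it has a least element $a_Q$, includes
$[a_Q,x]$ for each $x\in Q$, and is closed under directed joins. A box is
\emph{$\kappa$-narrow} if it does not include $\kappa$ pairwise disjoint big
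boxes.
\end{definition}

\begin{observ}\label{boxes}
\begin{enumerate}
\item Every interval $[u,v]$ with $u\le v$ is a box, and so is
$\{x:x\wedge c=t\}$ for $t\le c$.
\item A nonempty intersection of boxes is a box.
\item The intersection of a nonempty $\subseteq$-chain of boxes is nonempty.
\end{enumerate}
\end{observ}

\PROOF (1) The second set has least element $t$, is convex, and is closed under
directed joins by meet-continuity.

(2) Let $x\in\bigcap_iQ_i$ and $a=\bigvee_ia_{Q_i}$. Then $a_{Q_i}\le a\le x$,
so $a\in Q_i$ for every $i$. Thus $a$ is the least element of the intersection,
and the other two demands are inherited.

(3) The elements $a_{Q_i}$ form a chain. For each $i$ their join equals
$\bigvee\{a_{Q_j}:Q_j\subseteq Q_i\}$, which belongs to $Q_i$.\done{boxes}

\begin{claim}\label{perfect}
Let $\kappa_n$, for $n<\omega$, be infinite cardinals $\le\mu$. If no big box is
$\kappa_n$-narrow for any $n$, then $|L|\ge\prod_{n<\omega}\kappa_n$.
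\end{claim}

\PROOF Choose big boxes $Q_\eta$ for $\eta\in\bigcup_n\prod_{\ell<n}\kappa_\ell$,
starting with $Q_{\langle\rangle}=L$, so that the boxes attached to the
immediate successors of $\eta$ are pairwise disjoint subsets of $Q_\eta$. For
$\eta\in\prod_n\kappa_n$ the sets $\bigcap_nQ_{\eta\rest n}$ are pairwise
disjoint, and they are nonempty by \ref{boxes}(3).\done{perfect}

So we have to understand narrow boxes. We shall use twice a form of Tarski's
splitting argument for saturated ideals [Ta].

\begin{claim}\label{split}
Let $P$ be a big set. Let $F$ be a family of $\le\mu$ functions on $P$, each
with small range, which separates the members of $P$.
\begin{enumerate}
\item There are a tree $S$ of ordinal-length sequences, closed under initial
segments, and big sets $P_s$ and functions $f_s\in F$ for $s\in S$, such that:
\begin{enumerate}
\item[(a)] $P_s=\{x\in P:f_{s\rest i}(x)=s(i)\mbox{ for all }i<\lg s\}$;
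\item[(b)] a sequence $s$ whose proper initial segments are all in $S$ belongs
to $S$ if and only if the set in (a) is big;
\item[(c)] every node of $S$ has at least two immediate successors.
\end{enumerate}
\item If this tree has no antichain of cardinality $\kappa$, then
$\kappa>\aleph_0$, $|S|\le\kappa$, and $S$ has at least $\theta$ branches.
\end{enumerate}
\end{claim}

\PROOF (1) For every big $Y\subseteq P$, some $f\in F$ has two big fibres on
$Y$.

\noindent[Why? Otherwise, as $\theta$ is regular and the ranges are small, each
$f\in F$ is constant on $Y$ outside a small set. The union of these $\le\mu$
small sets is small. Two members of $Y$ outside it are not separated by $F$.]

Now define $S$ by induction on the length, using (a) and (b). For $s\in S$ choose
$f_s$ with two big fibres on $P_s$.

(2) Suppose that $\langle s_i:i<\delta\rangle$ is a chain with $\lg s_i=i$,
where $\delta$ is a limit ordinal. For each $i$ choose an immediate successor
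of $s_i$ other than $s_{i+1}$. This gives an antichain of cardinality
$|\delta|$. There is such a chain with $\delta=\omega$, so $\kappa>\aleph_0$.
There is none with $\delta=\kappa$, so every node has length $<\kappa$. The
levels are antichains, and hence $|S|\le\kappa$.

Let $N$ be the union, over $s\in S$, of the small fibres of $f_s\rest P_s$.
Then $N$ is small. For $x\in P\setminus N$ let $r_x=\{s\in S:x\in P_s\}$. This
is a downward closed chain, and it has no last element because $x\notin N$. If
some node were above all of $r_x$, then $\bigcup r_x$ would be a node, and by
(a) it would be the last element of $r_x$. So $r_x$ is a branch. For every
branch $r$ the set $\bigcap_{s\in r}P_s$ is small, by (b) and (c). These sets
cover the big set $P\setminus N$, so there are at least $\theta$
branches.\done{split}

\begin{definition}\rm
A set $P\subseteq L$ is \emph{flat} if for some $C\subseteq L$ of cardinality
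$\le\mu$ the functions $x\mapsto x\wedge c$, for $c\in C$, have small ranges on
$P$ and separate the members of $P$. Note that subsets of flat sets are flat.
\end{definition}

\begin{observ}\label{local}
For every $e\in L$ the set $\{x\ge e:[e,x]\mbox{ is small}\}$ is flat.
\end{observ}

\PROOF Let $C=\{e\vee b:b\in B\mbox{ and }[e,e\vee b]\mbox{ is small}\}$. If $x$
is in the given set, then $x\wedge c\in[e,c]$ for every $c\in C$, and
$x=\bigvee\{c\in C:c\le x\}$.\done{local}

\begin{claim}\label{flat}
Suppose that a $\kappa$-narrow box $Q$ includes a big flat set. Then
$\kappa>\aleph_0$, and some tree with $\le\kappa$ nodes has at least $\theta$
and at most $|L|$ branches.
\end{claim}

\PROOF Let $P\subseteq Q$ be big and flat, as witnessed by $C$. Apply
Claim~\ref{split} to $P$ and the functions $x\mapsto x\wedge c$, and write
$f_s(x)=x\wedge c_s$. By \ref{boxes},
\[Q_s=\{x\in Q:x\wedge c_{s\rest i}=s(i)\mbox{ for all }i<\lg s\}\]
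is a box, and it is big since it includes $P_s$. Incomparable nodes give
disjoint boxes. So $S$ has no antichain of cardinality $\kappa$, and
\ref{split}(2) applies. Finally, the sets $\bigcap_{s\in r}Q_s$, for $r$ a
branch, are pairwise disjoint and, by \ref{boxes}(3), nonempty. Hence there are
at most $|L|$ branches.\done{flat}

\begin{claim}\label{nonflat}
Suppose that a big $\kappa$-narrow box $Q$ includes no big flat set. Then
$\kappa>\aleph_0$, and some tree with $\le\kappa$ nodes has at least $\theta$
branches.
\end{claim}

\PROOF Apply Claim~\ref{split} to $P=Q$ and the functions which send $x$ to the
truth value of ``$b\le x$'', for $b\in B$. For $s\in S$ let
$e_s=\bigwedge P_s$. The big set $P_s$ is not flat, so by \ref{local} there is
$x_s\in P_s$ such that $[e_s,x_s]$ is big. This interval is included in $Q$,
since $a_Q\le e_s$.

Let $s,t$ be incomparable, and let $b$ be the member of $B$ used at the node
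where they split. By symmetry we may assume that $b$ is below every member of
$P_s$ and below no member of $P_t$. Then $b\le e_s$ and $b\not\le x_t$, so
$[e_s,x_s]$ and $[e_t,x_t]$ are disjoint. Thus $S$ has no antichain of
cardinality $\kappa$, and \ref{split}(2) applies.\done{nonflat}

The last proof gives no upper bound on the number of branches. Modularity
provides one, through a different construction.

\begin{claim}\label{modular}
Suppose that $L$ is modular and that a big $\mu$-narrow box $Q$ includes no big
flat set. Then some linear order of cardinality $\le\mu$ has at least $\theta$
and at most $|L|$ cuts.
\end{claim}

\PROOF Let $a=a_Q$. By \ref{local} there is $a^*\in Q$ such that $K=[a,a^*]$ is
big. Then $K\subseteq Q$, so $K$ includes no big flat set. The set
$B'=\{a\vee b:b\in B,\ b\le a^*\}$ is a base of $K$, contains $a$, and is closed
under finite joins. For $u,v\in K$ define
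\[u\preceq v\iff[v,u\vee v]\mbox{ is small}.\]
By modularity this holds if and only if $[u\wedge v,u]$ is small. Clearly
$u\le v$ implies $u\preceq v$, and $u\preceq v$ implies $u\vee v\preceq v$.

\begin{description}
\item[$(*)_1$] If $u\le v\le w$ are in $K$, and $[u,v]$ and $[v,w]$ are small,
then $[u,w]$ is small.
\end{description}
[Why? Otherwise there are $u'\in[u,v]$ and $w'\in[v,w]$ such that
\[P=\{x\in[u,w]:x\wedge v=u',\ x\vee v=w'\}\]
is big. For $x\in P$ the interval $[u',x]$ is isomorphic to $[v,w']$, so it is
small. By \ref{local}, $P$ is flat, a contradiction.]

\begin{description}
\item[$(*)_2$] The relation $\preceq$ is transitive.
\end{description}
[Why? Let $u\preceq v\preceq w$. The interval $[w,v\vee w]$ is small. The
interval $[v\vee w,u\vee v\vee w]$ is isomorphic to $[u\wedge(v\vee w),u]$,
which is included in the small interval $[u\wedge v,u]$. By $(*)_1$ the interval
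$[w,u\vee v\vee w]$ is small, and it includes $[w,u\vee w]$.]

\begin{description}
\item[$(*)_3$] Any two members of $K$ are $\preceq$-comparable.
\end{description}
[Why? Suppose that $[u\wedge v,u]$ and $[u\wedge v,v]$ are both big. Let
$t\in[u\wedge v,u]$. Then $[t,t\vee v]$ is isomorphic to
$[t\wedge v,v]=[u\wedge v,v]$, so it is big. Every $x\in[t,t\vee v]$ satisfies
\[t\le x\wedge u\le(t\vee v)\wedge u=t\vee(v\wedge u)=t.\]
So different $t$ give disjoint big boxes inside $Q$. There are at least $\theta$
of them, although $Q$ is $\mu$-narrow.]
\medskip

Let $I$ be the linear order obtained from $(B',\preceq)$ by identifying $b$ and
$d$ when $b\preceq d\preceq b$. Then $|I|\le\mu$. We regard the cuts of $I$ as
the $\preceq$-downward closed subsets of $B'$. By $(*)_3$, a cut which contains
$b$ and $d$ contains $b\vee d$. So nonempty cuts are directed in $L$.

\begin{description}
\item[$(*)_4$] $I$ has at most $|L|$ cuts.
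\end{description}
[Why? It suffices to show that $\Gamma\mapsto\bigvee\Gamma$ is at most
two-to-one on nonempty cuts. Suppose that the nonempty cuts
$\Gamma_0\subsetneq\Gamma_1\subsetneq\Gamma_2$ have the same join. Choose
$u\in\Gamma_1\setminus\Gamma_0$ and $v\in\Gamma_2\setminus\Gamma_1$. As
$v\not\preceq u$, the interval $P=[u,u\vee v]$ is big. Let
$C=\{u\vee b:b\in\Gamma_0\}$. Every $b\in\Gamma_0$ satisfies $b\preceq u$, so
$[u,c]$ is small for $c\in C$, and it contains $x\wedge c$ for all $x\in P$.
Moreover $C$ is directed, and $\bigvee C\ge u\vee v$ because
$v\le\bigvee\Gamma_2=\bigvee\Gamma_0$. By meet-continuity
$x=\bigvee_{c\in C}(x\wedge c)$ for $x\in P$. So $P$ is flat, a contradiction.]

\begin{description}
\item[$(*)_5$] $I$ has at least $\theta$ cuts.
\end{description}
[Why? To each $x\in K$ attach the cut
\[\Gamma(x)=\{b\in B':b\preceq d\mbox{ for some }d\in B'\mbox{ with }d\le x\}.\]
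As $K$ is big, it suffices to show for each cut $\Gamma$ that
$P=\{x\in K:\Gamma(x)=\Gamma\}$ is flat, and hence small. Take $C=\Gamma$. For
$b\in\Gamma$ and $x\in P$ we have
\[x\wedge b\in\bigcup\{[b\wedge d,b]:d\in B',\ b\preceq d\},\]
and this is a small set which does not depend on $x$. Every member of $B'$ below
$x$ belongs to $\Gamma$, so $x=\bigvee_{b\in\Gamma}(x\wedge b)$. Thus $C$
witnesses that $P$ is flat.]\done{modular}

We also need the usual passage from trees to linear orders (see [Mi], [Ba]). We
include a proof because the exact number of cuts matters.

\begin{observ}\label{lex}
If a tree $S$ has $\le\mu$ nodes and exactly $\rho>\mu$ branches, then some
linear order on $S$ has exactly $\rho$ cuts.
\end{observ}

\PROOF Fix a well ordering of $S$. Identify each node with the sequence listing
its predecessors and then itself. Order these sequences lexicographically, with
a sequence preceding its extensions. The cone $\{t:t\ge_Ss\}$ is then convex,
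with first element $s$. Different branches generate different cuts, so there are
at least $\rho$ cuts.

Given a cut $J$, let $r$ be the set of nodes whose cones meet both $J$ and its
complement. Incomparable nodes have disjoint convex cones, so $r$ is a downward
closed chain. Let $A$ be the set of nodes whose set of predecessors is exactly
$r$. Then $r$ and $J\cap A$ determine $J$. Indeed $r\subseteq J$. For
$t\notin r$ let $t'\le_St$ be the lowest node outside $r$; then $t\in J$ if and
only if $t'\in J$. If $t'\notin A$, some $s\in r$ has the same predecessors as
$t'$, and $t'\in J$ if and only if $t'$ precedes $s$.

Now $r$ is a branch or the set of predecessors of a node, and $J\cap A$ is an
initial segment of the well ordered set $A$. So there are at most
$(\rho+\mu)\cdot\mu=\rho$ cuts.\done{lex}

\begin{continuation}
{\bf (of the proof of Theorem~\ref{lattice})}
\end{continuation}

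For (1) and (2) take $\theta=\mu^+$. By \ref{flat} and \ref{nonflat} no big box
is $\aleph_0$-narrow, so \ref{perfect} gives (1).

In (2) we may now assume $\lambda>\aleph_0$. Choose infinite cardinals
$\kappa_n<\lambda$ increasing to $\lambda$. By \ref{flat} and \ref{nonflat}, a
big $\kappa_n$-narrow box would give a tree with $<\lambda$ nodes and $>\mu$
branches. So there is no such box, and \ref{perfect} gives
$|L|\ge\prod_n\kappa_n=\lambda^{\aleph_0}$. If $\lambda$ is strong limit, the
assumption on trees holds and $\lambda^{\aleph_0}=2^\lambda$.

For (3) use the given $\theta$. As $|L|<\mu^{\aleph_0}$, by \ref{perfect} there
is a big $\mu$-narrow box. If it includes a big flat set, apply \ref{flat} and
\ref{lex}. Otherwise apply \ref{modular}.\done{lattice}

We turn to the examples. Example~\ref{cuts} counts all the cuts of an order, and
we have little control over their number. In the next construction we may keep
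as many branches of a tree as we like and discard the rest. Hereditary
separability then bounds the number of closed sets, as it does in the forcing
examples of [JuSh 231].

\begin{claim}\label{cones}
Let $\mu,\nu$ be infinite and $\nu^{\aleph_0}=\nu$. If some tree with $\le\mu$
nodes has at least $\nu$ branches, then there is a $T_1$ topology of cardinality
exactly $\nu$ with a base of cardinality $\le\mu$.
\end{claim}

\PROOF Let $X$ be any set of $\nu$ branches, and for a node $t$ let
$[t]=\{x\in X:t\in x\}$. Let $T$ be the topology on $X$ whose base consists of
the complements of the finite unions of sets $[t]$. This base has cardinality
$\le\mu$. For distinct $x,y\in X$ there is $t\in x\setminus y$, and
$X\setminus[t]$ contains $y$ but not $x$. So points are closed and
$|T|\ge\nu$.

We show that every $Y\subseteq X$ has a countable dense subset. Otherwise we can
choose $y_\alpha\in Y$, for $\alpha<\omega_1$, outside the closure of
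$\{y_\beta:\beta<\alpha\}$. Choose nodes $t_{\alpha,k}$, for
$k<n_\alpha<\omega$, such that
\[\{y_\beta:\beta<\alpha\}\subseteq\bigcup_{k<n_\alpha}[t_{\alpha,k}],
\qquad y_\alpha\notin\bigcup_{k<n_\alpha}[t_{\alpha,k}].\]
On an infinite set of $\alpha$ the number $n_\alpha$ is constant. By Ramsey's
theorem there are $k$ and $\alpha(0)<\alpha(1)<\cdots$ in this set such that,
writing $t_j=t_{\alpha(j),k}$, we have $t_j\in y_{\alpha(i)}$ whenever $i<j$.
The nodes $t_j$, for $j\ge1$, all lie on $y_{\alpha(0)}$, so they are
comparable. The branch $y_{\alpha(j)}$ is downward closed, and it contains
$t_{j+1}$ but not $t_j$. Hence $t_1>t_2>\cdots$ in the tree, which is
impossible.

So every closed set is the closure of a countable set, and
$|T|\le\nu^{\aleph_0}=\nu$.\done{cones}

\begin{observ}\label{stack}
Let $\delta$ be an infinite ordinal. For $i<\delta$ let $T_i$ be a topology on a
nonempty set $X_i$, with a base $B_i$. Then there is a topology of cardinality
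$\sum_{i<\delta}|T_i|$ with a base of cardinality $\le\sum_{i<\delta}|B_i|$.
\end{observ}

\PROOF Make the $X_i$ disjoint. The open sets are $\bigcup_{i<\delta}X_i$ and
the sets $U\cup\bigcup_{j<i}X_j$, for $i<\delta$ and $U\in T_i$. Those with
$U\in B_i$ form a base.\done{stack}

\begin{conclusion}\label{exist}
Let $\mu,\nu$ be infinite, with $\chi^{\aleph_0}\le\nu$ for every $\chi<\nu$. If
some tree with $\le\mu$ nodes has at least $\nu$ branches, then there is a
topology of cardinality $\nu$ with a base of cardinality $\le\mu$.
\end{conclusion}

\PROOF By \ref{cones} we may assume $\nu^{\aleph_0}>\nu$. Then
$\chi^{\aleph_0}<\nu$ for all $\chi<\nu$, and so $\cf\nu=\aleph_0$. Write
$\nu=\sum_n\nu_n$, where $\nu_n=\nu_n^{\aleph_0}<\nu$ is infinite. Apply
\ref{cones} to each $\nu_n$, and then \ref{stack}.\done{exist}

\noindent PROOF of Theorem~\ref{main}: The implication (a)$\Rightarrow$(b) is
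immediate.

(b)$\Rightarrow$(c). Let $L$ be the lattice and let $\sigma<\nu$ be the
cardinality of a base. Then $\sigma$ is infinite and $\nu\le2^\sigma$, so $\nu$
is not strong limit. If $(\alpha)$ fails, we can therefore choose $\mu$ with
$\sigma\le\mu<\nu<\mu^{\aleph_0}$. If $\nu$ is regular, \ref{lattice}(3) with
$\theta=\nu$ gives $(\beta)$. If $\nu$ is singular, choose regular cardinals
$\theta_i\in(\mu,\nu)$, for $i<\cf\nu$, cofinal in $\nu$. By \ref{lattice}(3)
there is a linear order $I_i$ of cardinality $\le\mu$ with at least $\theta_i$
and at most $\nu$ cuts. The ordered sum $\sum_{i<\cf\nu}I_i$ has cardinality
$\le\mu+\cf\nu<\nu$, and it has exactly $\nu$ cuts.

(c)$\Rightarrow$(a). Under $(\beta)$ use Example~\ref{cuts}. Under $(\alpha)$
let $\sigma$ be least with $2^\sigma\ge\nu$, so that $\aleph_0\le\sigma<\nu$ and
$2^{<\sigma}\le\nu$. If $2^{<\sigma}<\nu$, apply \ref{exist} to the tree
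${}^{\sigma>}2$. If $2^{<\sigma}=\nu$, apply \ref{stack} to discrete spaces of
cardinalities $|1+i|$, for $i<\sigma$. The result has $2^{<\sigma}=\nu$ open
sets and a base of cardinality $\le\sigma$.\done{main}

Next we prescribe the cardinality of the base. For infinite $\mu<\chi$ consider
the statement:
\begin{description}
\item[$\oplus_{\chi,\mu}$] there is a family of $\le\chi$ subsets of $\chi$,
each of cardinality $\le\mu$, such that every subset of $\chi$ of cardinality
$\le\mu$ is included in one of them.
\end{description}

\begin{theorem}\label{fixed}
Assume that $0^\#$ does not exist, or just that $\oplus_{\chi,\mu}$ holds
whenever $\aleph_0\le\mu<\cf\chi$. Then for all infinite $\mu,\nu$ the following
are equivalent.
\begin{enumerate}
\item[(a)] Some topology of cardinality $\nu$ has a base of cardinality
$\le\mu$.
\item[(b)] Some meet-continuous lattice of cardinality $\nu$ has a base of
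cardinality $\le\mu$.
\item[(c)] $\nu\le\mu$ or $2^{\aleph_0}\le\nu\le2^\mu$.
\end{enumerate}
\end{theorem}

The trees we need come from a familiar covering argument (compare [Ba]).

\begin{observ}\label{cover}
If $\aleph_0\le\mu<\nu<2^\mu$ and $\oplus_{\nu,\mu}$ holds, then some tree with
$\le\mu$ nodes has more than $\nu$ branches.
\end{observ}

\PROOF Let $\sigma\le\mu$ be least with $2^\sigma>\nu$. The tree ${}^{\sigma>}2$
has $\le\nu$ nodes and $>\nu$ branches, each of cardinality $\le\mu$. By
$\oplus_{\nu,\mu}$, a single set of $\le\mu$ nodes includes more than $\nu$ of
these branches. Their union is the required tree.\done{cover}

\noindent PROOF of Theorem~\ref{fixed}: We first check that the first assumption
implies the second. By Jensen's covering theorem [DJ], if $0^\#$ does not exist
then every uncountable set of ordinals is included in a constructible set of the
same cardinality. Let $\cf\chi>\mu$. Every subset of $\chi$ of cardinality
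$\le\mu$ is bounded, and there are only $\chi$ constructible bounded subsets of
$\chi$. This gives $\oplus_{\chi,\mu}$ for $\mu\ge\aleph_1$. For $\mu=\aleph_0$,
cover by such sets of cardinality $\le\aleph_1$, and write each of them as the
union of a nondecreasing $\omega_1$-sequence of countable sets.

Again (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from
\ref{lattice}(1). Assume (c). For $\nu\le\mu$ take the cuts of the ordinal
$\nu$, and for $\nu=2^\mu$ take a discrete space. So let $\mu<\nu<2^\mu$ and
$2^{\aleph_0}\le\nu$. For infinite $\chi<\nu$, the statement
$\oplus_{\chi^+,\aleph_0}$ gives
$\chi^{\aleph_0}\le\chi^+\cdot2^{\aleph_0}\le\nu$. By \ref{exist} it remains to
find a tree with $\le\mu$ nodes and at least $\nu$ branches.

If $\cf\nu>\mu$, use \ref{cover}. Otherwise $\nu$ is the supremum of $\le\mu$
regular cardinals from $(\mu,\nu)$. Apply \ref{cover} to each of them and take
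the disjoint union of the resulting trees.\done{fixed}

Some cases need no extra assumption. The first one below is a converse to
Shelah's theorem, for which [Sh 454a] gave only a consistency result when $\mu$
is regular.

\begin{conclusion}\label{zfc} {\rm (ZFC)}
\begin{enumerate}
\item Let $\mu=2^{<\mu}$ be infinite and $2^\mu>\mu^+$. Then every topology with
a base of cardinality $\le\mu$ has cardinality $\le\mu$ or $2^\mu$ if and only
if $\cf\mu=\aleph_0$. When $\cf\mu>\aleph_0$, there is a $T_1$ counterexample
with exactly $\mu^+$ open sets.
\item Let $k<n<\omega$. There is a topology of cardinality $\aleph_n$ with a
base of cardinality $\le\aleph_k$ if and only if
$2^{\aleph_0}\le\aleph_n\le2^{\aleph_k}$.
\end{enumerate}
\end{conclusion}

\PROOF (1) If $\cf\mu=\aleph_0$, then $\mu$ is strong limit by K\"onig's
theorem, and \ref{lattice}(2) applies. If $\cf\mu>\aleph_0$, then
$\mu^{\aleph_0}=\mu$, so $(\mu^+)^{\aleph_0}=\mu^+$. Apply \ref{cones} to the
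tree ${}^{\mu>}2$.

(2) Necessity follows from \ref{lattice}(1). For sufficiency we may assume
$\aleph_n<2^{\aleph_k}$. We have
$\aleph_n^{\aleph_0}=\aleph_n\cdot2^{\aleph_0}=\aleph_n$. Also
$\oplus_{\aleph_n,\aleph_k}$ holds by induction on $n$, since subsets of
$\omega_n$ of cardinality $\le\aleph_k$ are bounded. Apply \ref{cover} and
\ref{cones}.\done{zfc}

\begin{concluding}\rm
\begin{enumerate}
\item Clause $(\beta)$ of Theorem~\ref{main} cannot be omitted, granted the
consistency of large cardinals. Start with Magidor's model [Ma], in which GCH
holds below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$. There, by
\ref{lattice}(2), no topology of cardinality $\aleph_{\omega+1}$ has a smaller
base. The $\aleph_1$-complete $\aleph_2$-c.c.\ forcing recalled after Example~1
of [Sh 454a] adds a linear order of cardinality $\aleph_1$ with exactly
$\aleph_{\omega+1}$ cuts. In the extension $\aleph_{\omega+1}$ satisfies
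$(\beta)$ but not $(\alpha)$. The ground model also shows that
Theorem~\ref{fixed} needs some assumption.

\item Meet-continuity cannot be omitted, even for distributive lattices. Let
$\mathcal A$ be an almost disjoint family of $\aleph_1$ infinite subsets of
$\omega$. Let $L$ consist of $\omega$ and all finite unions of singletons and
members of $\mathcal A$. This is a lattice of sets with no infinite descending
chain, so it is complete. The singletons form a countable base, and
$|L|=\aleph_1$ whatever the value of $2^{\aleph_0}$.

\item Two questions are not settled here. First, is modularity needed in
\ref{lattice}(3), and hence in Theorem~\ref{main}? Second, what is the full list
of values for a prescribed $\mu$ when the covering assumption of
Theorem~\ref{fixed} fails? In particular, does ZFC prove that every infinite
$\nu=\nu^{\aleph_0}\le2^\mu$ is the cardinality of a topology with a base of
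cardinality $\le\mu$? By \ref{cones}, a counterexample would have to exceed the
number of branches of every tree with $\le\mu$ nodes.
\end{enumerate}
\end{concluding}

\end{document}
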